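# A Zador theorem on pathspace and the exact rate of propagation of chaos for McKean-Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact rate at which the law of a McKean-Vlasov equation is approximated on pathspace by finitely many paths, both when the paths are chosen optimally and when they come from the interacting particle system.

First, we prove a Zador theorem for processes that have a derivative along a fractional Brownian motion. These include Itô processes with measurable, matrix-valued and possibly degenerate volatility, and solutions of rough differential equations. In the $L^p$, uniform and Hölder norms, the rescaled quantization error converges to an integral of a function of the derivative. In $L^2$ the limit is explicit.

Second, for Brownian noise and the uniform and Hölder norms, we prove that the rescaled Wasserstein distance between an empirical measure and the true law converges, and we identify the limit. In the uniform norm, the existence of this limit had been conjectured even for Wiener measure.

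Both theorems hold, with unchanged constants, in the inhomogeneous Hölder rough path metric.

## 1 Introduction

The law $\mu$ of a McKean-Vlasov equation

$$dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t,\mu_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t),\qquad t\in[0,1],\tag{1.1}$$

is rarely known in closed form. In practice it is replaced by a measure carried by finitely many paths, either the trajectories of an interacting particle system [Szn91, CD18] or a deterministic codebook. How many paths are needed for a given accuracy in a Wasserstein distance on pathspace? With $n$ paths, the error decays like a power of $1/\log n$. A bound that is sharp only up to a constant therefore determines $n$ only up to an unknown power, and an answer requires an exact limit.

In finite dimensions, the exact limit for the best codebook is Zador's theorem [GL00]. For Gaussian measures the order of the error is governed by small ball probabilities [DFMS03]. Exact limits are known on Hilbert spaces under regular variation of the spectrum [LP04], and for fractional Brownian motion in the uniform and $L^p$ norms [DS06]. Dereich [Der08a, Der08b] obtained exact limits for diffusions with a *scalar* diffusion coefficient. For matrix-valued coefficients, the general results give only the order $(\log n)^{-1/2}$; see [LP08, CDMR09] and the recent work of He and Yuan [HY26] on Itô processes.

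Less is known for $N$ random paths. In the uniform norm, the order $(\log N)^{-1/2}$ was proved for Wiener measure in [BL14], and for Itô processes and mean-field particle systems in [HY26]. For Wiener measure, Coste [Cos26] places the rescaled distance asymptotically between two constants with ratio 4, conjectures that it converges, and estimates the limit numerically.

Rough paths entered the subject in [PS11]. Cass, dos Reis and Salkeld [CRS19] then bounded the quantization error of enhanced Brownian motion by $C(\log n)^{\alpha-1/2}$ in the $\alpha$-Hölder rough path metric. They transferred this bound to the McKean-Vlasov rough differential equations of [CL15] and used it to describe their support. Bounds for other Gaussian rough paths are in [Sal20].

#### Our contribution

Let $B$ be a fractional Brownian motion with Hurst index $H$. We consider processes whose increments satisfy $X_{s,t}\approx Y_sB_{s,t}$ in a weak, averaged sense (Definition 2.5). We need no adaptedness, Markov property or ellipticity.

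For the $L^p$ and uniform norms put $\alpha=0$, and for the uniform and $\alpha$-Hölder norms put $p=\infty$. Let $\beta=H-\alpha$ and $1/q=\beta+1/p$. Theorem 3.5 states that the $n$-point quantization error of order $r$ satisfies

$$\lim_{n\to\infty}(\log n)^{\beta}\,\mathfrak E_{n,r}(X)=\bigg\|\Big(\int_0^1\kappa(Y_t)^q\,dt\Big)^{1/q}\bigg\|_{L^r(\mathbb P)},\tag{1.2}$$

where $\kappa(A)$ is the corresponding constant for the Gaussian process $AB$. A single sequence of codebooks attains this limit for all such processes at once. For (1.1) in $L^2$, the limit is

$$\frac{\sqrt2}{\pi}\,\bigg\|\int_0^1\operatorname{tr}\sqrt{\sigma\sigma^*}\,(X_t,\mu_t)\,dt\bigg\|_{L^r(\mathbb P)}.$$

Our second result, Theorem 4.3, concerns the empirical measure $\bar\mu_N$ of $N$ independent copies of $X$. For Brownian noise, in the uniform and Hölder norms,

$$(\log N)^{\beta}\,\mathbb W_r(\bar\mu_N,\mu)\longrightarrow\bigg\|\Big(\int_0^1\iota(Y_t)\,dt\Big)^{\beta}\bigg\|_{L^r(\mathbb P)}\qquad\text{in }L^r.\tag{1.3}$$

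Here $\iota(A)$ is the least mutual information per unit time of two Brownian motions whose images under $A$ stay within distance one. Taking $X=W$ proves that the limit conjectured in [Cos26] exists.

Theorem 5.2 shows that (1.2) and (1.3) are unchanged when all iterated integrals must be approximated as well. Theorem 6.1 gives (1.3) for the interacting particle system.

Both proofs write $X$ as a conditionally Gaussian process plus a remainder. The remainder is much larger than the target error, but it has a short description. For (1.2), this description can be appended to the codeword. For (1.3) the sample cannot be altered, so we need a coupling of the noise with itself that has little mutual information and also preserves the description of the remainder. Constructing it is the main difficulty of the paper.

Several ingredients come from earlier work.

- Coding by self-similar blocks is from [DS06], and allocating the rate over time is from [Der08a, Der08b].
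- Lemma 2.3 is a form of the entropy bounds of [BS67]; compare [LP08]. Lemma 3.2 is a Gaussian version of the blowing-up lemma [AGK76].
- Transport under an information constraint is studied in [BWO20], and our passage from a coupling to a sample is soft covering [Cuf13].
- Our use of reverse hypercontractivity follows the same-set hitting theorems of [HHM18].
- Lemma 5.3 is the construction of [LV07] with a prescribed endpoint.

We do not compute $\iota$, nor $\kappa$ outside $L^2$, and we prove (1.3) only for $H=1/2$. Our codewords are not claimed to solve the system of ordinary differential equations used in [CRS19].

Section 2 collects definitions and tools. Section 3 treats quantization and Section 4 treats empirical measures. Section 5 lifts both results to rough paths, and Section 6 applies them to McKean-Vlasov equations. Three technical proofs are in the Appendix.

## 2 Preliminaries

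### 2.1 Notation and spaces

Let $B$ be a $d'$-dimensional fractional Brownian motion with index $H\in(0,1)$ on $(\Omega,\mathcal F,\mathbb P)$. We write $W$ for $B$ when $H=1/2$. Vectors carry the Euclidean norm, $\|\cdot\|_r$ is the norm of $L^r(\mathbb P)$, and $D(\cdot\|\cdot)$ is relative entropy.

For a path $x$ and an interval $I=[s,t]$, put $x_I=x_{s,t}=x_t-x_s$ and

$$x^I(u)=|I|^{-H}x_{s,\,s+u|I|},\qquad u\in[0,1].$$

Thus $B^I$ has the law of $B$. Let $\mathbb D_j$ be the set of dyadic intervals of length $2^{-j}$, and let $P_j$ be piecewise linear interpolation at their endpoints.

The space $(E,\|\cdot\|)$ of $\mathbb R^d$-valued paths on $[0,1]$ is one of the following.

- $L^p$ with $1\le p<\infty$. Here $\alpha=0$.
- The continuous paths with the uniform norm. Here $\alpha=0$ and $p=\infty$.
- The closure of the smooth paths in the Hölder norm $|x_0|+[x]_\alpha$, with $0<\alpha<H$. Here $p=\infty$.

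Throughout,

$$\beta=H-\alpha,\qquad \frac1q=\beta+\frac1p,\qquad m>\frac1\beta,\qquad 1\le r<m.$$

The next two lemmas let us join approximations on adjacent intervals without losing a constant factor.

**Lemma 2.1.** *Let $0<\alpha<1$, $J<J'$ and $S=S_{J,J'}=\frac1{J'-J}\sum_{j=J+1}^{J'}P_j$. Then $x-Sx$ vanishes at the endpoints of the intervals of $\mathbb D_J$, and*

$$\sup|x-Sx|\le2^{-J\alpha}[x]_\alpha,\qquad [x-Sx]_\alpha\le\Big(1+\frac{C}{J'-J}\Big)[x]_\alpha.$$

*Proof.* Let $[x]_\alpha=1$. Then $\sup|x-P_jx|\le2^{-j\alpha}$, and $P_jx$ has slope at most $2^{j(1-\alpha)}$. For $u=t-s$ this gives

$$u^{-\alpha}|(x-P_jx)_{s,t}|\le1+2\min\{(2^ju)^{1-\alpha},(2^ju)^{-\alpha}\}.$$

The sum over $j$ of these minima is bounded uniformly in $u$. Now average over $j$. ∎

Call $e\in E$ **$(g,\varepsilon)$-admissible** if $\|e\|\le\varepsilon$ and, when $p=\infty$, $e_0=e_1=0$. In the Hölder case we also require that $e$ vanishes outside $[g,1-g]$ and that $\sup|e|\le\varepsilon g^\alpha/2$.

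**Lemma 2.2.** *Let $I_k=[t_k,t_k+\ell_k]$ be finitely many non-overlapping intervals, and let $e_k$ be $(g,\varepsilon_k)$-admissible. Let $e$ equal $\ell_k^He_k((\cdot-t_k)/\ell_k)$ on $I_k$ and vanish elsewhere. Then $\|e\|\le\|(\ell_k^{1/q}\varepsilon_k)_k\|_{\ell^p}$.*

*Proof.* Outside the Hölder case this is scaling. In the Hölder case, let $\varepsilon=\max_k\ell_k^\beta\varepsilon_k$. The $k$th piece has seminorm at most $\varepsilon$ and supremum at most $\varepsilon(g\ell_k)^\alpha/2$. The supports of the $k$th and $l$th pieces are at distance at least $g\max(\ell_k,\ell_l)$. Hence $[e]_\alpha\le\varepsilon$. ∎

### 2.2 Gaussian theory

We use three known results.

**(G1)** *Borell's inequality* [Led96]. Let $G$ be a centred Gaussian vector in $E$ with Cameron-Martin unit ball $\mathcal K$, and let $\Phi$ be the standard normal distribution function. For closed $F$ and $t\ge0$,

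$$\mathbb P(G\in F+t\mathcal K)\ge\Phi\big(\Phi^{-1}(\mathbb P(G\in F))+t\big).$$

**(G2)** *Reverse hypercontractivity* [MORSS06]. Let $x$ be uniform on $\{-1,1\}^k$. Obtain $x'$ by flipping each coordinate independently with probability $\delta\in(0,1/2)$. For $F_1,F_2\ge0$,

$$\mathbb E F_1(x)F_2(x')\ge\big(\mathbb EF_1^{2\delta}\;\mathbb EF_2^{2\delta}\big)^{1/(2\delta)}.$$

**(G3)** *Hilbert space quantization* [LP04, Theorem 2.2 and Proposition 3.2]. Suppose that the covariance eigenvalues of a centred Gaussian vector satisfy $\lambda_k\sim ck^{-b}$ with $b>1$. Then its squared quantization error of order 2 is asymptotic to $c\,(b/2)^{b-1}\frac b{b-1}(\log n)^{1-b}$. For scalar fractional Brownian motion in $L^2$, we have $b=2H+1$ and $c=\Gamma(b)\sin(\pi H)\pi^{-b}$.

### 2.3 Measures and approximation

A **codebook of rate $R$** is a nonempty set with at most $e^R$ elements. We write $\mathbb W_r$ for the Wasserstein distance, and

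$$\mathfrak E_{n,r}(X)=\inf_{|\mathcal C|\le n}\|\operatorname{dist}(X,\mathcal C)\|_r.$$

This is also the infimum of $\mathbb W_r(\mathrm{Law}(X),\nu)$ over probability measures $\nu$ with at most $n$ atoms.

Put $\vartheta=(\beta-1/m)/3$. For a continuous path $x$, let $v_0(x)=|x_0|+|x_{0,1}|$ and

$$v_j(x)=2^{jH}\Big(2^{-j}\sum_{I\in\mathbb D_j}|x_I|^m\Big)^{1/m}\quad(j\ge1),\qquad \Lambda_R(x)=\sum_{j\ge0}\min\Big(\frac{2^j}R,\frac R{2^j}\Big)^{\vartheta}v_j(x).$$

For a continuous process with $X_t\in L^m$ for all $t$, put $|||X|||=\limsup_j\|v_j(X)\|_m$.

**Lemma 2.3.** *For large $R$ there are codebooks $\mathcal U_R$ of rate $R$ such that every continuous $x$ with $\Lambda_R(x)<\infty$ satisfies $\|x\|\le CR^\vartheta\Lambda_R(x)$ and*

$$R^\beta\operatorname{dist}(x,\mathcal U_R)\le C\Big(\Lambda_R(x)+2^{-R}+R^2\Lambda_R(x)\mathbf 1_{\{\Lambda_R(x)>2^R\}}\Big).\tag{2.1}$$

*Consequently, for any family of continuous processes $X^R$ and any $\eta>0$,*

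$$\limsup_{R\to\infty}R^\beta\|\operatorname{dist}(X^R,\mathcal U_{\eta R})\|_r\le C\eta^{-\beta}\limsup_{R\to\infty}\|\Lambda_{\eta R}(X^R)\|_m.\tag{2.2}$$

*If $X^R=X$ for all $R$, the right side is at most $C\eta^{-\beta}|||X|||$.*

**Lemma 2.4.** *Let $H=1/2$ and $\varepsilon\in(0,1]$. There is a countable partition of pathspace into cells of diameter at most $\varepsilon$ whose Wiener measures satisfy*

$$\sum_a\mathsf p(a)^{1/2}\le\exp(C\varepsilon^{-1/\beta}).$$

*The same holds for the law of any subseries of the Schauder expansion of $W$.*

Both lemmas are proved in the Appendix.

### 2.4 Processes with a derivative along the noise

A **step function** is a map $y:[0,1]\to\mathbb R^{d\times d'}$ that is constant on the half-open intervals of some $\mathbb D_{J_0}$. A **simple process** is a random step function that takes finitely many values, all with rational entries. The integral $\int y\,dB$ is then a finite sum.

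**Definition 2.5.** Let $X$ be continuous with $X_t\in L^m$ for all $t$. We say that $X$ has **derivative $Y\in L^m(dt\otimes\mathbb P)$ along $B$** if for every $\varepsilon>0$ there is a simple process $y$ with

$$\|Y-y\|_{L^m(dt\otimes\mathbb P)}\le\varepsilon\qquad\text{and}\qquad|||X-\textstyle\int y\,dB|||\le\varepsilon.$$

By Lemma 2.3, such a process takes values in $E$ and has $\mathbb E\|X\|^m<\infty$.

**Lemma 2.6.** *Let $X$ be continuous with $X_0\in L^m$. Then $X$ has derivative $Y$ along $B$ in each of the following cases.*

*(a) $H=1/2$ and $dX=b\,dt+Y\,dW$, where $b,Y\in L^m(dt\otimes\mathbb P)$ are progressively measurable for a filtration in which $W$ is a Brownian motion.*

*(b) $t\mapsto Y_t$ is continuous in $L^{m'}$ for some $m'>m$, and $\|X_{s,t}-Y_sB_{s,t}\|_m=o(|t-s|^H)$ uniformly as $|t-s|\to0$.*

*Proof.* In case (a), approximate $Y$ by adapted simple processes $y$. Here $m>2$, and the Burkholder-Davis-Gundy and Jensen inequalities give, for $j\ge1$,

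$$\|v_j(X-\textstyle\int y\,dW)\|_m\le C\|Y-y\|_{L^m}+2^{-j/2}\|b\|_{L^m}.$$

In case (b), choose $y$ with $\sup_t\|Y_t-y_t\|_{m'}$ small, and apply Hölder's inequality to $(Y_s-y_s)B_{s,t}$. ∎

For Itô processes in the uniform norm we thus need $m>2$. An example in [HY26] shows that even the order $(\log n)^{-1/2}$ can fail when $m=2$.

## 3 Functional quantization

### 3.1 The Gaussian case

**Definition 3.1.** For a matrix $A\in\mathbb R^{d\times d'}$, let $\varepsilon_A(R)$ be the infimum of those $\varepsilon$ for which some codebook $\mathcal C$ of rate $R$ has $\mathbb P(\operatorname{dist}(AB,\mathcal C)\le\varepsilon)\ge1/2$. Put

$$\kappa(A)=\liminf_{R\to\infty}R^\beta\varepsilon_A(R),\qquad Z(y)=\Big(\int_0^1\kappa(y_t)^q\,dt\Big)^{1/q}.$$

By Lemma 2.3, $\kappa(A)\le C|A|$.

**Lemma 3.2.** *Let $\delta,\eta\in(0,1/2)$. For all large $R$, all finite $\mathcal C$ and all $\varepsilon>0$,*

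$$\mathbb P(\operatorname{dist}(AB,\mathcal C)\le\varepsilon)\ge\delta\quad\Longrightarrow\quad\mathbb P\big(\operatorname{dist}(AB,\mathcal C+\mathcal U_{\eta R})\le\varepsilon+\eta R^{-\beta}\big)\ge1-\delta.$$

*In particular, if $z<\kappa(A)$, then $\mathbb P(\operatorname{dist}(AB,\mathcal C_R)\le zR^{-\beta})\to0$ for all codebooks $\mathcal C_R$ of rate $R$.*

*Proof.* Let $h$ lie in the Cameron-Martin unit ball of $B$, and let $I\in\mathbb D_j$. Then $|h_I|\le2^{-jH}$. Moreover, $\sum_{I\in\mathbb D_j}|h_I|^2$ is at most the operator norm of the covariance matrix of $(B_I)_{I\in\mathbb D_j}$. The correlations of fractional Gaussian noise tend to zero, so the row sums of this matrix are $o(2^j2^{-2jH})$.

Hence $v_j(h)\to0$ and $\Lambda_R(h)\to0$, uniformly in $h$. By (2.1), $\operatorname{dist}(tAh,\mathcal U_{\eta R})=o(R^{-\beta})$ uniformly in $h$, for each fixed $t$. The implication now follows from (G1) with $t=-2\Phi^{-1}(\delta)$.

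If the last assertion failed, the implication would give $\kappa(A)\le(1+\eta)^\beta(z+\eta)$ for every small $\eta$. This contradicts $z<\kappa(A)$. ∎

For the rest of this subsection, $y$ is a deterministic step function with value $y_i$ on an interval $T_i$ of length $\tau_i$, and $G=\int y\,dB$.

**Proposition 3.3.** *There are codebooks $\mathcal C_R^y$ of rate $R$ such that $(R^\beta\operatorname{dist}(G,\mathcal C^y_R)-Z(y))_+\to0$ in probability.*

*Proof.* Fix a small $\eta>0$. Let $\chi:[0,1]\to[0,1]$ be $\eta^{-1}$-Lipschitz, equal to 1 on $[2\eta,1-2\eta]$, and zero outside $[\eta,1-\eta]$.

*Step 1: one block.* Fix a matrix $A$. We claim that there are arbitrarily large $\rho$ and sets $\mathcal D$ with $1+|\mathcal D|\le e^\rho$ such that, with probability at least $1-\eta$,

$$\chi AB-c\ \text{ is }\ \big(\eta,(\kappa(A)+\eta)\rho^{-\beta}\big)\text{-admissible for some }c\in\mathcal D.\tag{3.1}$$

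By Definition 3.1 and Lemma 3.2, there are $\eta_1>0$, arbitrarily large $\rho$, and codebooks of rate $(1-\eta_1)\rho$ with the following property. With probability at least $1-\eta$, some codeword $c$ is within $\varepsilon=(\kappa(A)+\eta/2)\rho^{-\beta}$ of $AB$. Outside the Hölder case, the codewords $\chi c$ prove the claim.

In the Hölder case, put $e=AB-c$. The image of the ball of radius $\varepsilon$ under $S=S_{J,J'}$ has an $\eta_2\varepsilon$-net whose size does not depend on $\varepsilon$. Let $c'$ be the net point closest to $Se$. By Lemma 2.1,

$$\sup|e-c'|\le(2^{-J\alpha}+\eta_2)\varepsilon,\qquad[e-c']_\alpha\le\Big(1+\frac C{J'-J}+\eta_2\Big)\varepsilon.$$

Take $J$ and $J'-J$ large and $\eta_2$ small, independently of $\rho$. Then the codewords $\chi(c+c')$ satisfy (3.1) for large $\rho$.

*Step 2: many blocks.* Choose $\rho_i$ and $\mathcal D_i$ as in Step 1 for $A=y_i$. Put

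$$z_i=(\kappa(y_i)+\eta)\tau_i^{1/q},\qquad\lambda_i=z_i^q\Big/\sum_lz_l^q.$$

Divide $T_i$ into $k_i=\lfloor\lambda_iR/\rho_i\rfloor$ equal blocks. Call a block $I$ good if (3.1) holds with $B^I$ in place of $B$. On a good block $I=[s,s+\ell]$ put $G^\circ_t=\chi((t-s)/\ell)\,G_{s,t}$, and on the other blocks put $G^\circ=0$.

By Lemma 2.2, there is a codebook of rate $\sum_ik_i\rho_i\le R$ whose distance from $G^\circ$ is always at most

$$\big\|\big(z_i(k_i\rho_i)^{-\beta}\big)_i\big\|_{\ell^p}=(1+o(1))\,\|(z_i)\|_{\ell^q}\,R^{-\beta}.$$

As $\eta\to0$, we have $\|(z_i)\|_{\ell^q}\to Z(y)$.

*Step 3: the remainder.* Let $U=G-G^\circ$. The constants below do not depend on $\eta$, $\rho_i$ or $R$. If $[s,t]$ lies in a block of length $\ell$, Hölder's inequality gives

$$\|U_{s,t}\|_m\le C|t-s|^H\Big(\eta^{1/(2m)}+\eta^{-1}(|t-s|/\ell)^{1-H}+\mathbf 1_{\{\text{the cutoff at }t\text{ is not }1\}}\Big).$$

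Also, $G^\circ$ vanishes within distance $\eta\ell$ of the endpoints of the block. It follows that $\|v_j(U)\|_m\le C/\eta$ for all $j$. It also follows that $\|v_j(U)\|_m\le C\eta^{1/(2m)}$ whenever $2^{-j}\le c_\eta\ell_{\min}$, where $\ell_{\min}\ge\min_i\tau_i\rho_i/R$ is the shortest block length.

Put $\eta'=\eta^{1/(4m\beta)}$. Taking all $\rho_i$ large makes $\|\Lambda_{\eta'R}(U)\|_m\le C\eta^{1/(2m)}$. By (2.2), adding $\mathcal U_{\eta'R}$ to the codebook approximates $U$ with mean error at most $C\eta^{1/(4m)}R^{-\beta}$, for large $R$. The total rate is $(1+\eta')R$. Rescale $R$, let $\eta\to0$, and use a diagonal argument. ∎

**Proposition 3.4.** *If $z<Z(y)$, then $\mathbb P(\operatorname{dist}(G,\mathcal C_R)\le zR^{-\beta})\to0$ for all codebooks $\mathcal C_R$ of rate $R$.*

*Proof.* *Step 1: independence.* Let $t_i$ be the left endpoint of $T_i$. For $t\in T_i$, the Mandelbrot-van Ness representation with a two-sided Brownian motion $\mathsf W$ gives

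$$B_{t_i,t}=c\int_{t_i}^t(t-u)^{H-\frac12}\,d\mathsf W_u+c\int_{-\infty}^{t_i}\big((t-u)^{H-\frac12}-(t_i-u)^{H-\frac12}\big)\,d\mathsf W_u.$$

In the second integral, replace $\mathsf W$ by an independent copy, using a different copy for each $i$. Concatenating the results gives a process $\tilde B$ for which the $\tilde B^{T_i}$ are independent fractional Brownian motions.

The increments of the second integral have $L^2$ norm $O(|t-s|^H)$ everywhere, and $O(|t-s|)$ away from $t_i$. Hence $|||\int y\,d(B-\tilde B)|||=0$. By (2.2), enlarging the rate to $(1+\eta)R$ reduces the proposition to the case $G=\int y\,d\tilde B$.

*Step 2: restriction to the intervals.* Put $\xi_i=y_i\tilde B^{T_i}$ and $z_i=\kappa(y_i)\tau_i^{1/q}$, and fix $z<z'<Z(y)$. Given a codeword, restrict it to each $T_i$, subtract a constant and rescale. In the Hölder case the constant is the value of the codeword at $t_i$. Otherwise it is the point of $R^{-2}\mathbb Z^d\cap[-R,R]^d$ closest to $G_{t_i}$.

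This produces at most $e^RR^C$ tuples $(c_i)$. Outside an event of vanishing probability, $\operatorname{dist}(G,\mathcal C_R)\le zR^{-\beta}$ implies that one of them satisfies

$$\big\|\big(\tau_i^{1/q}\|\xi_i-c_i\|\big)_i\big\|_{\ell^p}\le z'R^{-\beta}.$$

There are finitely many positive vectors $(\varepsilon_i)$ of $\ell^p$ norm less than $Z(y)$ such that every nonnegative vector of norm at most $z'$ is dominated by one of them. Fix one such vector. It suffices to bound the probability that some tuple satisfies $\|\xi_i-c_i\|\le r_i:=\varepsilon_i\tau_i^{-1/q}R^{-\beta}$ for all $i$.

*Step 3: counting.* Hölder's inequality gives

$$\sum_i(z_i/\varepsilon_i)^{1/\beta}\ge\big(Z(y)/\|(\varepsilon_i)\|_{\ell^p}\big)^{1/\beta}>1.$$

Discard the indices with $z_i=0$, and choose $0<\lambda_i<(z_i/\varepsilon_i)^{1/\beta}$ with $\sum_i\lambda_i>1$.

Remove closed balls of radius $r_i$ from $E$ one at a time, as long as some such ball has remaining $\mathrm{Law}(\xi_i)$-mass greater than $e^{-\lambda_iR}$. At most $e^{\lambda_iR}$ balls are removed. By Lemma 3.2, the remaining set $F_i$ has $\mathbb P(\xi_i\in F_i)\to1$. By construction, every ball of radius $r_i$ meets $F_i$ in mass at most $e^{-\lambda_iR}$. By independence, the probability in question is at most

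$$o(1)+e^RR^C\exp\Big(-R\sum_i\lambda_i\Big)\longrightarrow0.\qquad∎$$

### 3.2 The Zador theorem

**Theorem 3.5.** *There are codebooks $\mathcal C_R^*$ of rate $R$, depending only on $H,E,d'$ and $m$, such that the following holds for every $X$ with a derivative $Y$ along $B$.*

1. *$R^\beta\operatorname{dist}(X,\mathcal C_R^*)\to Z(Y)$ in $L^r$.*
2. *For all codebooks $\mathcal C_R$ of rate $R$, $(Z(Y)-R^\beta\operatorname{dist}(X,\mathcal C_R))_+\to0$ in probability.*

*In particular,*

$$\lim_{n\to\infty}(\log n)^\beta\,\mathfrak E_{n,r}(X)=\|Z(Y)\|_r.$$

*The function $\kappa$ is continuous, and $\kappa(A)>0$ for $A\ne0$.*

*Proof.* Add a codebook for $A'B$ from Proposition 3.3 to the codebook $\mathcal U_{\eta R}$ for $(A-A')B$. This gives

$$\kappa(A)\le(1-\eta)^{-\beta}\kappa(A')+C\eta^{-\beta}|A-A'|\qquad\text{for all }\eta\in(0,1).$$

Hence $\kappa$ is continuous. Since $q<m$, it follows that $Z(y)\to Z(Y)$ in probability when $y\to Y$ in $L^m(dt\otimes\mathbb P)$. Also $Z(Y)\in L^m$.

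Let $y$ be a simple process as in Definition 2.5, and put $G=\int y\,dB$ and $U=X-G$. By (2.2),

$$\limsup_{R\to\infty}R^\beta\|\operatorname{dist}(U,\mathcal U_{\eta R})\|_1\le C\eta^{-\beta}\varepsilon.\tag{3.2}$$

The conclusions of Propositions 3.3 and 3.4 hold with probability tending to one. They therefore hold simultaneously for the finitely many values of $y$, however $y$ depends on $B$.

For assertion 2, observe that

$$\operatorname{dist}(X,\mathcal C_R)\ge\operatorname{dist}(G,\mathcal C_R-\mathcal U_{\eta R})-\operatorname{dist}(U,\mathcal U_{\eta R}).$$

By Proposition 3.4, $R^\beta$ times the first term on the right is at least $(1+\eta)^{-\beta}Z(y)-o_{\mathbb P}(1)$. Use (3.2), let $\varepsilon\to0$, and then let $\eta\to0$.

For assertion 1, enumerate the pairs $(y,\eta)$ consisting of a rational step function and a rational $\eta\in(0,1/3)$. Take $\mathcal C_R^0=\{0\}$. Let $\mathcal C^*_R$ be the union of the sets

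$$\mathcal C^y_{(1-2\eta)R}+\mathcal U_{\eta R}$$

over those of the first $\lfloor R\rfloor$ pairs for which $\eta R\ge\log R$. For large $R$ this codebook has rate $R$, and each pair is eventually included. Proposition 3.3 and (3.2) show that $(R^\beta\operatorname{dist}(X,\mathcal C^*_R)-Z(Y))_+\to0$ in probability. Together with assertion 2, this gives convergence in probability.

The pairs with $y=0$, together with (2.2), give a bound in $L^{r'}$ for any $r'\in(r,m)$. So the convergence holds in $L^r$. Taking $R=\log n$ gives the limit of $\mathfrak E_{n,r}$.

For positivity in the $L^p$ and uniform norms, project onto a line and use the positivity of the scalar constants [DS06]. The Hölder unit ball is covered by $e^R$ uniform balls of radius $CR^{-\alpha}$. Hence the uniform constant is at most $C$ times the Hölder constant, and the latter is positive too. ∎

**Corollary 3.6.** *For $E=L^2$ we have $q=2/(2H+1)$ and*

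$$Z(Y)=c_H\Big(\int_0^1\operatorname{tr}\big[(Y_tY_t^*)^{q/2}\big]dt\Big)^{1/q},\qquad c_H^2=\frac{\Gamma(2H+2)\sin(\pi H)}{2H\,\pi^{2H+1}}\Big(H+\frac12\Big)^{2H}.$$

*In particular, $c_{1/2}=\sqrt2/\pi$.*

*Proof.* Let $s_i$ be the singular values of $A$, and let $\lambda_k\sim ck^{-b}$ be the eigenvalues in (G3). The covariance of $AB$ has eigenvalues $s_i^2\lambda_k$. Counting those above a given level shows that their decreasing rearrangement is asymptotic to $c(\sum_is_i^q)^bk^{-b}$. Compare (G3) with Theorem 3.5 for $X=AB$. ∎

## 4 Empirical measures

In this section $H=1/2$ and $p=\infty$. We write $\gamma$ for Wiener measure on $\mathbb R^{d'}$-valued paths.

### 4.1 The information rate of a coupling

Put $\|e\|_*=\inf_c\sup|e-c|$ in the uniform case, where $c$ ranges over constant vectors. Put $\|e\|_*=[e]_\alpha$ in the Hölder case.

**Definition 4.1.** For a matrix $A$ with $d'$ columns, let $\mathcal I_A(\varepsilon)$ be the infimum of $D(\nu\|\gamma\otimes\gamma)$ over all couplings $\nu$ of $\gamma$ with itself such that

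$$\|A(w-w')\|_*\le\varepsilon\qquad\nu\text{-almost surely}.$$

**Lemma 4.2.** *The limit $\iota(A)=\lim_{\varepsilon\to0}\varepsilon^{1/\beta}\mathcal I_A(\varepsilon)$ exists and is finite, and $\mathcal I_A(\varepsilon)\le\iota(A)\varepsilon^{-1/\beta}$. The function $\iota$ is homogeneous of degree $1/\beta$ in $A$. It is a continuous, nondecreasing function of $A^*A$.*

*Proof.* By scaling, $\mathcal I_A(T^{-\beta})$ is the value of the same problem on $[0,T]$ with $\varepsilon=1$. This value is superadditive in $T$, because Brownian increments are independent and relative entropy with respect to a product measure is superadditive.

For an upper bound, draw $w'$ from $\gamma$ conditioned on the cell of $w$ in Lemma 2.4. This coupling has relative entropy

$$\sum_a\mathsf p(a)\log\frac1{\mathsf p(a)}\le2\log\sum_a\mathsf p(a)^{1/2}.$$

So the value is $O(T)$, and Fekete's lemma gives the first assertions. Homogeneity and monotonicity follow from the definition.

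Suppose that $A_1$ and $A_2$ act on orthogonal subspaces of $\mathbb R^{d'}$. Coupling the two components independently gives

$$\iota(A_1+A_2)\le(1-\eta)^{-1/\beta}\iota(A_1)+\eta^{-1/\beta}\iota(A_2).$$

For $\tau\le1$, split the spectrum of $A^*A$ at $\sqrt\tau$. This writes $(A^*A+\tau\,\mathrm{Id})^{1/2}=A_1+A_2$ with $A_1^2\le(1+\sqrt\tau)A^*A$ and $A_2^2\le2\sqrt\tau\,\mathrm{Id}$. Hence $\iota((A^*A+\tau\,\mathrm{Id})^{1/2})\to\iota(A)$ as $\tau\to0$, uniformly on bounded sets. Continuity follows by monotonicity. ∎

Put

$$\tilde Z=\Big(\int_0^1\iota(Y_t)\,dt\Big)^\beta.$$

**Theorem 4.3.** *Let $X$ have derivative $Y$ along $W$, and let $\mu$ be its law. Let $\bar\mu_N$ be the empirical measure of $N$ independent copies of $X$. In the uniform and Hölder norms,*

$$(\log N)^\beta\,\mathbb W_r(\bar\mu_N,\mu)\longrightarrow\|\tilde Z\|_r\qquad\text{in }L^r.$$

Since $\mathbb W_r(\bar\mu_N,\mu)\ge\mathfrak E_{N,r}(X)$, the theorem implies $\iota(A)^\beta\ge\kappa(A)$. So $\iota(A)>0$ for $A\ne0$.

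The proof takes the rest of this section. We work on $\Omega\times\Omega$, and a prime denotes evaluation at the second coordinate.

### 4.2 The lower bound

**Proposition 4.4.** *Let $\pi_R$ be couplings of $\mathbb P$ with itself whose densities with respect to $\mathbb P\otimes\mathbb P$ are at most $e^R$. Then $(\tilde Z-R^\beta\|X-X'\|)_+\to0$ in $\pi_R$-probability.*

*Proof.* Suppose not. Then there are $0<z<z'$, $\delta>0$ and a sequence $R\to\infty$ along which the event

$$\{\|X-X'\|\le zR^{-\beta},\ \tilde Z\ge z'\}$$

has $\pi_R$-probability at least $\delta$. Let $\bar\pi_R$ be $\pi_R$ conditioned on this event. Its density is at most $e^R/\delta$, and its marginals are at most $\mathbb P/\delta$.

Under $\bar\pi_R\otimes dt$, put $(A,A')=(Y_t,Y'_t)$. Along a subsequence, the law of $(A,A')$ converges to some $\nu_0$. Since $\iota(A)\le C|A|^{1/\beta}$ and $m>1/\beta$, uniform integrability gives

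$$\int\iota(A)\,d\nu_0\ge(z')^{1/\beta}.\tag{4.1}$$

Fix $\rho_0\ge1$, and choose $J$ with $\rho_0\le R2^{-J}<2\rho_0$. Let $I\in\mathbb D_J$ contain $t$, and put $(w,w')=(W^I,W'^I)$. The laws of $(A,A',w,w')$ are tight. Along a further subsequence they converge to some $\nu$, and $R2^{-J}\to\rho$. Put $\varepsilon=z\rho^{-\beta}$.

*Step 1: the constraint.* For a continuous path $U$, the Schauder expansion gives

$$\Big(2^{-J}\sum_{I\in\mathbb D_J}\|U^I\|_*^m\Big)^{1/m}\le C\sum_{j\ge J}2^{-(j-J)(\beta-1/m)}v_j(U).$$

Apply this to $U=X-\int y\,dW$, with $y$ as in Definition 2.5. It follows that $\|X^I-Y_tW^I\|_*\to0$ in $\mathbb P\otimes dt$-measure as $J\to\infty$. Under $\bar\pi_R$ we have $\|X^I-X'^I\|_*\le2^{J\beta}zR^{-\beta}$. Therefore

$$\|Aw-A'w'\|_*\le\varepsilon\qquad\nu\text{-almost surely}.\tag{4.2}$$

*Step 2: the entropy.* Let $\psi(A,A',w,w')$ be bounded and Lipschitz, and put

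$$\tilde\psi=\psi-\log\iint e^{\psi(A,A',\cdot,\cdot)}\,d\gamma\,d\gamma.$$

Let $y$ be a simple process with $n_0$ values. For large $J$, put

$$\Sigma=\sum_{I\in\mathbb D_J}\tilde\psi(y_I,y'_I,W^I,W'^I),$$

where here $y_I$ is the value of $y$ on $I$. The $W^I$ are independent with law $\gamma$. Summing over the possible values of $(y,y')$ gives $\int e^\Sigma\,d(\mathbb P\otimes\mathbb P)\le n_0^2$. By the entropy inequality,

$$\int\Sigma\,d\bar\pi_R\le R+\log(n_0^2/\delta).$$

Divide by $2^J$, let $R\to\infty$, and then let $y\to Y$. We obtain $\int\tilde\psi\,d\nu\le\rho$. The Donsker-Varadhan formula and Jensen's inequality then give

$$D(\nu\|\nu_0\otimes\gamma\otimes\gamma)\le\rho.\tag{4.3}$$

If $\psi$ does not depend on $w'$, run the same argument with the first marginal of $\bar\pi_R$, bounding $\Sigma$ by its maximum over the values of $y'$. The term $R$ disappears, and we get $\int\tilde\psi\,d\nu\le0$. Hence $w$ has conditional law $\gamma$ given $(A,A')$. By symmetry, so does $w'$.

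*Step 3: conclusion.* Condition on $(A,A')$. By (4.2), the centred Gaussian vectors $Aw_1$ and $A'w'_1$ differ by a bounded amount. Comparing their tails shows that $AA^*=A'A'^*$. So $A'=A\Theta$ for an orthogonal matrix $\Theta$, and $(w,\Theta w')$ is a coupling as in Definition 4.1.

The conditional relative entropy of $(w,w')$ is therefore at least $\mathcal I_A(\varepsilon)$. By (4.3), its $\nu_0$-mean is at most $\rho=z^{1/\beta}\varepsilon^{-1/\beta}$. Multiply by $\varepsilon^{1/\beta}$ and let $\rho_0\to\infty$ along a sequence. The measure $\nu_0$ does not depend on $\rho_0$, so Fatou's lemma gives $\int\iota(A)\,d\nu_0\le z^{1/\beta}$. This contradicts (4.1). ∎

### 4.3 A coupling on one block

For the upper bound we need block couplings that can be concatenated.

Fix a dyadic rational $g\in(0,1/4)$. Let $O$ be the sum of $t\mapsto tW_1$ and the Brownian bridges of $W$ over $[0,g]$ and $[1-g,1]$, extended by zero. Put $\xi=W-O$. We call $\xi$ the **inner part** and $O$ the **outer part** of $W$.

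These parts are given by complementary orthogonal projections in the Cameron-Martin space, so they are independent. The path $\xi$ vanishes at 0 and 1, and it is linear on $[0,g]$ and on $[1-g,1]$.

**Lemma 4.5.** *Let $A\in\mathbb R^{d'\times d'}$ be invertible and let $\eta\in(0,1)$. For every sufficiently small $\delta$, and then every sufficiently small $\varepsilon$, there are a countable partition of the values of $\xi$, with cell probabilities $\mathsf p(a)$, and a symmetric coupling $Q$ of $\mathsf p$ with itself, with the following properties.*

*(a) If $Q(a,a')>0$, $\xi\in a$ and $\xi'\in a'$, then $\xi-\xi'=e+e'$, where $Ae$ is $(g,(1+\eta)\varepsilon)$-admissible, $e'_0=e'_1=0$ and $\|Ae'\|\le\eta\varepsilon$.*

*(b) $D(Q\|\mathsf p\otimes\mathsf p)\le(\iota(A)+\eta)\varepsilon^{-1/\beta}$ and $\sum_a\mathsf p(a)^{1/2}<\infty$.*

*(c) $Q$ is a mixture of laws of the following form. Two cells, possibly equal, are given. The cell $a$ is one of the two, chosen by a fair coin. The cell $a'$ is the same one with probability $\delta$, and the other one with probability $1-\delta$.*

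*Proof.* Choose $J<J'$ such that $g\in2^{-J}\mathbb Z$. In the Hölder case, also require that $2^{-J\alpha}\le g^\alpha/2$ and that the factor in Lemma 2.1 is at most $1+\eta$.

Let $\zeta$ be the vector of values of $\xi$ at the points of $2^{-J'}\mathbb Z\cap[g,1-g]$. Let $u$ be the sum of the bridges of $W$ between consecutive such points. Then $\zeta$ and $u$ are independent and determine $\xi$. The vector $\zeta$ has a nondegenerate Gaussian density $\phi$.

*Step 1: correcting the error.* Let $(w,w')$ be a coupling as in Definition 4.1, with relative entropy at most $\iota(A)\varepsilon^{-1/\beta}+1$. Let $u,u'$ be the corresponding sums of bridges. Define a path $e$ as follows.

- In the uniform case, choose $c$ measurably with $\sup|A(w-w'-c)|\le(1+\eta)\varepsilon$. Put $e=w-w'-c$ on $[g,1-g]$, and extend it linearly to $e_0=e_1=0$.
- In the Hölder case, put $e=\mathbf 1_{[g,1-g]}(\mathrm{Id}-S_{J,J'})(w-w')$.

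In both cases $Ae$ is $(g,(1+\eta)\varepsilon)$-admissible, and the bridge part of $e$ is $u-u'$. The vector $h$ of grid values of $e$ satisfies $|h|\le C\varepsilon$.

Given $(w,w')$, draw $\zeta$ from the sub-probability density $\min\{\phi(\zeta),\phi(\zeta-h)\}$. Put $\xi=(\zeta,u)$ and $\xi'=(\zeta-h,u')$, so that $\xi-\xi'=e$. This defines a measure $Q_0$ on pairs $(\xi,\xi')$. Its mass is at least $1-C\varepsilon$, and both of its marginals are dominated by the law of the inner part.

*Step 2: discretizing.* Partition $\zeta$ into cubes whose side is a small multiple of $\eta\varepsilon$. Partition $u$ by Lemma 2.4. We choose these so that each product cell $a=(a_1,a_2)$ has diameter at most $\eta\varepsilon/2$ in the norm $\|A\,\cdot\|$. Then $\mathsf p=\mathsf p_1\otimes\mathsf p_2$, and $\log\sum\mathsf p_1^{1/2}=O(\log(1/\varepsilon))$. Also $\log\sum\mathsf p^{1/2}\le C_1\varepsilon^{-1/\beta}$ for small $\varepsilon$, with $C_1=C_1(A,\eta)$. By Markov's inequality,

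$$\Big(\sum_a\mathsf p(a)\log^2\frac1{\mathsf p(a)}\Big)^{1/2}\le CC_1\varepsilon^{-1/\beta}.\tag{4.4}$$

Regard $Q_0$ as a measure on pairs of cells. Let $\bar Q_0$ be the average of $Q_0$ and its transpose, and let $\bar{\mathsf p}\le\mathsf p$ be the marginal of $\bar Q_0$. Define

$$Q=(1-\delta)\bar Q_0+\operatorname{diag}\big(\mathsf p-(1-\delta)\bar{\mathsf p}\big).$$

Property (a) follows from Step 1 and the bound on the diameters. For (c), draw the two cells from the probability measure $\bar Q_0+\operatorname{diag}(\mathsf p-\bar{\mathsf p})$.

*Step 3: the entropy.* Let $\mathsf r$ be the law of the cells of $(u,u')$. The $(a_2,a_2')$-marginal of $Q_0$ is at most $\mathsf r$. Hence

$$\sum Q_0\log\frac{Q_0}{\mathsf p\otimes\mathsf p}\le\sum\mathsf r\log^+\frac{\mathsf r}{\mathsf p_2\otimes\mathsf p_2}+2\sum\mathsf p_1\log\frac1{\mathsf p_1}\le\iota(A)\varepsilon^{-1/\beta}+O\Big(\log\frac1\varepsilon\Big),$$

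where the last step uses the data processing inequality. The same bound holds for the transpose of $Q_0$.

The diagonal term of $Q$ has mass at most $\delta+C\varepsilon$. By Cauchy-Schwarz and (4.4), its contribution is at most $CC_1(\delta+C\varepsilon)^{1/2}\varepsilon^{-1/\beta}$. By convexity of $x\log x$, adding the three terms costs at most a further $\log3$. This proves (b) for small $\delta$ and $\varepsilon$. ∎

### 4.4 The upper bound

The next proposition includes an arbitrary partition, which will be needed in Section 5.

**Proposition 4.6.** *For every $\tau>0$ there is $c>0$ with the following property. Let $\mathcal T_R$ be partitions of $\Omega$ into $e^{o(R)}$ events. For large $R$ there is a symmetric function $f$ on $\Omega\times\Omega$, vanishing unless both points lie in the same cell of $\mathcal T_R$, such that*

$$0\le f\le e^{(1-c)R},\qquad\int f(\omega,\omega')\,\mathbb P(d\omega')\le1,\qquad\iint f\,d\mathbb P\,d\mathbb P\ge1-e^{-cR},$$

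$$R^\beta\Big(\iint\|X-X'\|^rf\,d\mathbb P\,d\mathbb P\Big)^{1/r}\le\|\tilde Z\|_r+\tau.$$

*Proof.* *Step 1: parameters.* Fix $\eta\in(0,1/8)$. Choose $L$ with $\|Y\mathbf 1_{\{|Y|>L/2\}}\|_{L^m}\le\eta^2$.

By Lemma 4.2, there is a finite family of invertible matrices such that every $A$ with $|A|\le L$ has a partner $\tilde A$ in the family with

$$A^*A\le\tilde A^*\tilde A,\qquad\iota(\tilde A)\le\iota(A)+\eta.$$

Choose $g$, $\delta$ and $\varepsilon$ small, in this order, and apply Lemma 4.5 to each member of the family. We require $\varepsilon^{1/\beta}\le\eta$, and Step 4 imposes one more smallness condition on $g$ and $\varepsilon$. All these choices are made before the simple approximation of $Y$ is chosen.

*Step 2: a kernel for each step function.* Let $y$ be a deterministic step function, constant on the intervals of $\mathbb D_{J_0}$. Let $s$ be the least multiple of $\eta$ with

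$$s\ge\int_0^1\iota(y_t)\mathbf 1_{\{|y_t|\le L\}}\,dt+3\eta.$$

The possible values of $s$ form a finite set that depends only on $\eta$ and $L$. Let $k$ be the largest multiple of $2^{J_0}$ not exceeding $(1-4\eta)R\varepsilon^{1/\beta}/s$.

Divide $[0,1]$ into $k$ equal blocks. Call a block active if $|y|\le L$ on it. For an active block $I$, let $a_I$ be the cell of the inner part of $W^I$, and let $Q_I,\mathsf p_I$ be given by Lemma 4.5 for the partner of the value of $y$ on $I$.

Write

$$\int y\,dW=G^\circ+V,$$

where $G^\circ$ collects the contributions of the inner parts of the active blocks. Then $V$ is independent of these inner parts. Let $\mathsf c$ be a point of $\mathcal U_{\eta R}$ nearest to $V$, with ties broken in a fixed order, and let $\mathsf q$ be its law. Define

$$K^y(\omega,\omega')=\frac{\mathbf 1_{\{\mathsf c=\mathsf c'\}}}{\mathsf q(\mathsf c)}\prod_{I\text{ active}}\frac{Q_I(a_I,a_I')}{\mathsf p_I(a_I)\,\mathsf p_I(a'_I)}.$$

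This is the density of a symmetric coupling of $\mathbb P$ with itself. It has three further properties.

First, where $K^y>0$, Lemmas 4.5(a) and 2.2 give

$$\|G^\circ-G^{\circ\prime}\|\le(1+3\eta)\,\varepsilon k^{-\beta}.\tag{4.5}$$

Here we used that concatenating the pieces $e'$, which vanish at the ends of their blocks, costs at most a factor 2.

Second, for large $R$,

$$\iint K^y\,\mathbf 1_{\{K^y>e^{(1-2\eta)R}\}}\,d\mathbb P\,d\mathbb P\le e^{-c_0R},\tag{4.6}$$

where $c_0>0$ *does not depend on $y$*. Indeed, $\mathsf q(\mathsf c)<e^{-2\eta R}$ has probability at most $e^{-\eta R}$. Under the coupling, the logarithms of the factors in the product are independent, and their laws belong to a fixed finite family. Each is at most $\log(1/\mathsf p_I(a_I))$, so it has an exponential moment by Lemma 4.5(b). By Chernoff's bound, their sum exceeds its mean by more than $k$ with probability at most $e^{-c_1k}$. By Lemma 4.5(b), the mean plus $k$ is at most $ks\varepsilon^{-1/\beta}\le(1-4\eta)R$. Finally, $k/R$ is bounded below for large $R$ by a constant independent of $y$. This proves (4.6).

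Third, every measurable $F:\Omega\to[0,1]$ satisfies

$$\iint F(\omega)F(\omega')K^y\,d\mathbb P\,d\mathbb P\ge(\mathbb EF)^{1/\delta}.\tag{4.7}$$

To see this, replace $F$ by its conditional expectation given $\mathsf c$ and $(a_I)$, which changes neither side. Now condition on $\mathsf c$ and on the pairs of cells in Lemma 4.5(c). Then $(a_I)$ is encoded by a uniform point $x$ of a discrete cube, and $(a'_I)$ is encoded by $-x'$, with $x'$ as in (G2). Apply (G2) to $F$ and $F(-\,\cdot)$, and use $F^{2\delta}\ge F$. The conditional expectation of $FF'$ is at least the $(1/\delta)$th power of that of $F$. Jensen's inequality gives (4.7).

*Step 3: preserving the remainder.* Put $\eta'=\delta\min(c_0,\eta)/4$. Only now do we choose the simple process $y$. With $U=X-\int y\,dW$, we require

$$\|Y-y\|_{L^m}\le\eta^2,\qquad\Big\|\Big(\int\iota(y_t)\,dt\Big)^\beta\Big\|_r\le\|\tilde Z\|_r+\eta,\qquad|||U|||\le\eta\,(\eta')^\beta.$$

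Let $\mathcal S$ be the partition generated by $\mathcal T_R$, the value of $y$, and a point of $\mathcal U_{\eta'R/2}$ nearest to $U$. For large $R$, it has at most $e^{\eta'R}$ cells.

For $\omega,\omega'$ in the same cell of $\mathcal S$, on which $y$ has a given value, put $K=K^y\mathbf 1_{\{K^y\le e^{(1-2\eta)R}\}}$. For all other pairs put $K=0$. Starting from $F_0=1$, define

$$f_j(\omega,\omega')=F_j(\omega)F_j(\omega')K(\omega,\omega'),\qquad F_{j+1}(\omega)=F_j(\omega)-\int f_j(\omega,\omega')\,\mathbb P(d\omega').$$

Since $\int K(\omega,\cdot)\,d\mathbb P\le1$, we have $0\le F_{j+1}\le F_j$. Let $n_0$ be the number of values of $y$. By (4.6), and by (4.7) applied on each cell,

$$\mathbb EF_j-\mathbb EF_{j+1}\ge\sum_{T\in\mathcal S}\big(\mathbb E[F_j\mathbf 1_T]\big)^{1/\delta}-n_0e^{-c_0R}\ge\Big(\frac{\mathbb EF_j}{|\mathcal S|}\Big)^{1/\delta}-n_0e^{-c_0R}.$$

As long as $\mathbb EF_j\ge e^{-\eta'R}$, the right side is at least $\frac12e^{-2\eta'R/\delta}$ for large $R$. Hence $\mathbb EF_j<e^{-\eta'R}$ for some $j\le3e^{2\eta'R/\delta}\le e^{\eta R}$.

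Let $f=f_0+\dots+f_{j-1}$. Its marginal density is $1-F_j$, and $f\le e^{(1-\eta)R}$. So $f$ has all the required properties with $c=\eta'$, except possibly the bound on the cost.

*Step 4: the cost.* From now on, $k$, $s$, $G^\circ$ and $V$ are evaluated at the random value of $y$. Where $f>0$, the paths $V,V'$ have a common nearest codeword, and so do $U,U'$. By (4.5) and the bound on the marginals,

$$\Big(\iint\|X-X'\|^rf\Big)^{1/r}\le(1+3\eta)\|\varepsilon k^{-\beta}\|_r+2\|\operatorname{dist}(V,\mathcal U_{\eta R})\|_r+2\|\operatorname{dist}(U,\mathcal U_{\eta'R/2})\|_r.\tag{4.8}$$

By (2.2), the last term is at most $C\eta R^{-\beta}$ for large $R$. For the first term,

$$R^\beta\varepsilon k^{-\beta}\to\Big(\frac s{1-4\eta}\Big)^\beta,\qquad s\le\int\iota(y_t)\,dt+4\eta.$$

For the middle term, let $O^k$ be the concatenation of the rescaled outer parts of all $k$ blocks. For $j\ge J_0$,

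$$v_j(V)\le L\,v_j(O^k)+v_j\Big(\int y\mathbf 1_{\{|y|>L\}}\,dW\Big).$$

For deterministic $k$, the increments of $O^k$ have variance at most that of the increments of $W$. Moreover $O^k$ is linear on the central part of each block, with slope of order $k^{1/2}$. Hence

$$\|v_j(O^k)\|_m\le C\min(1,\,g+k2^{-j})^{1/m}.$$

The number of possible values of $k$ depends only on $\eta$ and $L$, and $k/R\le\varepsilon^{1/\beta}/\eta$. So we may choose $g$ and $\varepsilon$ in Step 1 so that $L\sum_k\|\Lambda_{\eta R}(O^k)\|_m\le\eta^2$, the sum running over these values.

The law of large numbers, applied to each value of $y$, gives

$$|||\textstyle\int y\mathbf 1_{\{|y|>L\}}\,dW|||\le C\|y\mathbf 1_{\{|y|>L\}}\|_{L^m}\le C\eta^2.$$

The terms with $j<J_0$ contribute $o(1)$ to $\|\Lambda_{\eta R}(V)\|_m$. By (2.2), the middle term of (4.8) is therefore at most $C\eta R^{-\beta}$ for large $R$. The constants $C$ in this step do not depend on $\eta$. Taking $\eta$ small finishes the proof. ∎

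*Proof of Theorem 4.3.* Realize the sample as $X(\omega_1),\dots,X(\omega_N)$, where the $\omega_i$ are independent with law $\mathbb P$. Put $R=\log N$.

*Lower bound.* Select an optimal transport plan between $\mu$ and $\bar\mu_N$, measurably in the sample. Draw $\omega\sim\mathbb P$ independently of the sample, and let the plan send $X(\omega)$ to an index $\mathsf j$. Given the sample, $\mathsf j$ is uniform, so $\omega_{\mathsf j}$ has law $\mathbb P$. Moreover

$$\mathrm{Law}(\omega,\omega_{\mathsf j})\le\sum_i\mathrm{Law}(\omega,\omega_i)=N\,\mathbb P\otimes\mathbb P.$$

By Proposition 4.4 and dominated convergence, $(\tilde Z(\omega)-R^\beta\|X(\omega)-X(\omega_{\mathsf j})\|)_+\to0$ in $L^r$. Minkowski's inequality, applied conditionally on the sample, gives

$$\big(\|\tilde Z\|_r-R^\beta\mathbb W_r(\bar\mu_N,\mu)\big)_+\to0\qquad\text{in }L^r.\tag{4.9}$$

*Upper bound.* Take $f$ from Proposition 4.6, and put $\hat f(\omega)=N^{-1}\sum_if(\omega,\omega_i)$. For each $\omega$, this variable has mean at most 1 and variance at most $N^{-c}$. Send the mass

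$$\frac{f(\omega,\omega_i)}{N\max(1,\hat f(\omega))}\,\mathbb P(d\omega)$$

from $X(\omega)$ to $X(\omega_i)$. This partial plan has marginals at most $\mu$ and $\bar\mu_N$. Its expected cost is at most $\iint\|X-X'\|^rf$, and its expected missing mass is at most $N^{-c}+N^{-c/2}$.

Complete the plan arbitrarily. Since $\mathbb E\|X\|^m<\infty$, Hölder's inequality bounds the expected additional cost by $CN^{-c(1-r/m)/2}$. As $\tau$ is arbitrary,

$$\limsup_{N\to\infty}R^\beta\|\mathbb W_r(\bar\mu_N,\mu)\|_r\le\|\tilde Z\|_r.$$

Together with (4.9), this gives convergence in $L^r$. ∎

## 5 Quantization and sampling of rough paths

Let $E$ be the Hölder space, with $H\in(0,1)$ arbitrary. Let $M$ be the largest integer with $M\alpha<1$. We assume $M\ge2$, since otherwise there is nothing to add.

For a path $x$ with a lift $\mathbf x$ to the free nilpotent group $G^M(\mathbb R^d)$, write $\mathbf x^k_{s,t}$ for the $k$th level of an increment. Put

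$$\|\mathbf x\|_{\alpha;I}=\max_{k\le M}\sup_{s<t\text{ in }I}\frac{|\mathbf x^k_{s,t}|^{1/k}}{|t-s|^\alpha},\qquad\rho_\alpha(\mathbf x,\mathbf y)=\|x-y\|+\sum_{k=2}^M\sup_{s<t}\frac{|\mathbf x^k_{s,t}-\mathbf y^k_{s,t}|}{|t-s|^{k\alpha}}.$$

We omit $I$ when $I=[0,1]$. The geometric rough paths $G\Omega_\alpha$ are the $\rho_\alpha$-limits of lifts of smooth paths. This space contains every group-valued path that is Hölder continuous with an exponent greater than $\alpha$ [FV10, Chapter 8].

**Assumption 5.1.** The process $X$ has derivative $Y$ along $B$ for every $m$. It has a $G^M(\mathbb R^d)$-valued lift $\mathbf X$ such that $\|\mathbf X\|_{\alpha'}$ has all moments for every $\alpha'<H$.

**Theorem 5.2.** *Under Assumption 5.1, for every $r\ge1$, the quantization error in $(G\Omega_\alpha,\rho_\alpha)$ satisfies*

$$(\log n)^\beta\,\mathfrak E_{n,r}(\mathbf X)\to\|Z(Y)\|_r.$$

*The codewords can be taken to be lifts of smooth paths. If $H=1/2$, the conclusion of Theorem 4.3 also holds for $\mathbf X$ and $\rho_\alpha$, with the same limit.*

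The proof uses two deterministic lemmas. The first is proved in the Appendix.

**Lemma 5.3.** *Let $x$ be piecewise linear on a dyadic grid, with $[x]_\alpha\le1$. Let $\mathbf g\in G^M(\mathbb R^d)$ have first level $x_{0,1}$, and $|\mathbf g^k|\le1$ for all $k$. Then $x$ has a lift $\mathbf y\in G\Omega_\alpha$ with $\mathbf y_{0,1}=\mathbf g$ and $\|\mathbf y\|_\alpha\le C$.*

Fix a small $\eta>0$, depending only on $\alpha$ and $H$. Put

$$\alpha'=H-\eta,\qquad J=\lfloor(1-2\eta)\log_2R\rfloor,\qquad J'=\lfloor(1-\eta)\log_2R\rfloor,\qquad\theta=R^{-\beta+4\eta}.$$

If $\|\mathbf x\|_{\alpha'}\le R^\eta$, then $\|\mathbf x\|_{\alpha;I}\le2\theta$ for every $I\in\mathbb D_J$.

**Lemma 5.4.** *Suppose that $\|\mathbf x\|_{\alpha'}\le R^\eta$, that $\|\mathbf y\|_{\alpha;I}\le C\theta$ for all $I\in\mathbb D_J$, and that $|\mathbf x_{u,v}-\mathbf y_{u,v}|\le R^{-2M}$ for all $u<v$ in $2^{-J}\mathbb Z\cap[0,1]$. Then, uniformly in $\mathbf x$ and $\mathbf y$,*

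$$\rho_\alpha(\mathbf x,\mathbf y)\le\|x-y\|+o(R^{-\beta}).$$

*Proof.* Let $k\ge2$ and $\ell=2^{-J}$. If $t-s\le\ell$, both $\mathbf x^k_{s,t}$ and $\mathbf y^k_{s,t}$ are at most $C\theta^2|t-s|^{k\alpha}$. For small $\eta$, we have $\theta^2=o(R^{-\beta})$.

If $t-s>\ell$, let $u\le v$ be the first and last grid points in $[s,t]$. Expand both increments by Chen's relation over $[s,u]$, $[u,v]$ and $[v,t]$. The terms involving only $[u,v]$ differ by at most $R^{-2M}\le R^{-3}|t-s|^{k\alpha}$.

Every other term has some degree $i\ge1$ in the two outer intervals. It is at most

$$C(\theta\ell^\alpha)^i\big(R^\eta|t-s|^{\alpha'}\big)^{k-i}.$$

After division by $|t-s|^{k\alpha}$, this is at most $C\theta^2R^{M\eta}$ when $i\ge2$. When $i=1$, it is at most $C\theta R^{M\eta}\ell^{\min(\alpha,\alpha'-\alpha)}$. Both bounds are $o(R^{-\beta})$ for small $\eta$. ∎

*Proof of Theorem 5.2.* The lower bounds follow from Theorem 3.5 and (4.9), because $\rho_\alpha$ dominates the Hölder distance of the first levels.

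Let $\Omega_R=\{|X_0|+\|\mathbf X\|_{\alpha'}\le R^\eta\}$. The probability of its complement decays faster than any power of $R$. On $\Omega_R$, round $X_0$ and all $\mathbf X_{0,u}$ with $u\in2^{-J'}\mathbb Z\cap[0,1]$ to precision $R^{-4M}$. Let $\mathcal T_R$ be the partition by the rounded values, with $\Omega_R^c$ as one more cell. It has $\exp(O(2^{J'}\log R))=e^{o(R)}$ cells.

Since $\mathbf X_{u,v}=\mathbf X_{0,u}^{-1}\otimes\mathbf X_{0,v}$, any two paths in a cell contained in $\Omega_R$ satisfy the hypotheses of Lemma 5.4.

*Empirical measures.* Apply Proposition 4.6 with this partition. Lemma 5.4 gives the same bound on the cost for $\rho_\alpha$, and the cell $\Omega_R^c$ is negligible by Hölder's inequality. The proof of Theorem 4.3 now applies without change.

*Quantization.* Take the codebook $\mathcal C_R^*$ of Theorem 3.5. After a negligible perturbation, its codewords are piecewise linear on dyadic grids. Let $c$ be a codeword nearest to $X$. Choosing $m$ large, the event

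$$\Omega_R\cap\{\|X-c\|\le R^{\eta-\beta}\}$$

has probability at least $1-R^{-2r}$. On its complement use the trivial path, which contributes $O(R^{-1})$ to the error. Partition the event itself by $\mathcal T_R$ and by $c$, giving $e^{R+o(R)}$ cells.

In each cell choose a representative $\mathbf x$, and put

$$\hat c=c+S(x-c),\qquad S=S_{J,J'}.$$

By Lemma 2.1, $\hat c$ agrees with $x$ on the grid $2^{-J}\mathbb Z$, and its Hölder seminorm on each $I\in\mathbb D_J$ is at most $C\theta$. Apply Lemma 5.3, after scaling, on each $I\in\mathbb D_J$ with endpoint $\mathbf x_I$. Concatenation gives a lift $\hat{\mathbf c}$ that has the same grid increments as $\mathbf x$ and satisfies $\|\hat{\mathbf c}\|_{\alpha;I}\le C\theta$.

For every path $\mathbf X$ in the cell,

$$X-\hat c=(\mathrm{Id}-S)(X-c)+S(X-x).$$

The last term has norm $O(R^{1-4M})$, and $J'-J\to\infty$. Lemmas 2.1 and 5.4 therefore give

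$$\rho_\alpha(\mathbf X,\hat{\mathbf c})\le(1+o(1))\|X-c\|+o(R^{-\beta}).$$

Finally, approximate each $\hat{\mathbf c}$ by the lift of a smooth path, and replace $R$ by $(1-o(1))R$. ∎

## 6 McKean-Vlasov equations

### 6.1 Brownian noise and the particle system

Let $b$ and $\sigma$ be Lipschitz on $\mathbb R^d\times\mathcal P_2(\mathbb R^d)$, with the metric $\mathbb W_2$ on measures. Let $X_0$ be independent of $W$ and have all moments. Let $X$ solve (1.1), with law $\mu$ on pathspace.

For independent copies $(X_0^i,W^i)$ of $(X_0,W)$, consider the particle system

$$dX^{i,N}_t=b(X^{i,N}_t,\mu_t^N)\,dt+\sigma(X^{i,N}_t,\mu_t^N)\,dW^i_t,\qquad X_0^{i,N}=X_0^i,\qquad\mu^N=\frac1N\sum_{i=1}^N\delta_{X^{i,N}}.$$

**Theorem 6.1.** *Let $r\ge1$, $\alpha\in[0,1/2)$ and $\beta=1/2-\alpha$. Use the uniform norm if $\alpha=0$ and the Hölder norm otherwise. Then*

$$(\log n)^\beta\,\mathfrak E_{n,r}(X)\longrightarrow\bigg\|\Big(\int_0^1\kappa\big(\sigma(X_t,\mu_t)\big)^{1/\beta}dt\Big)^\beta\bigg\|_r,$$

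$$(\log N)^\beta\,\mathbb W_r(\mu^N,\mu)\longrightarrow\bigg\|\Big(\int_0^1\iota\big(\sigma(X_t,\mu_t)\big)\,dt\Big)^\beta\bigg\|_r\qquad\text{in }L^r.$$

*For $\alpha\in(1/3,1/2)$, the same limits hold for the Stratonovich lifts in the metric $\rho_\alpha$. The first limit also holds in $L^p$, in the form (1.2).*

*Proof.* The solution has all moments, so Lemma 2.6(a) applies for every $m$ with $Y_t=\sigma(X_t,\mu_t)$. The Burkholder-Davis-Gundy inequality and Kolmogorov's criterion for rough paths [FH20, Chapter 3] give Assumption 5.1.

Theorems 3.5, 4.3 and 5.2 now give all the assertions, with $\mu^N$ replaced by the empirical measure $\bar\mu_N$ of the independent solutions $X^i$ of (1.1) driven by $(X_0^i,W^i)$.

The synchronous coupling estimate [Szn91, CD18] and the finite-dimensional rates of [FG15] give

$$\sup_t\mathbb E\big[|X^{i,N}_t-X^i_t|^2+\mathbb W_2(\mu_t^N,\mu_t)^2\big]\le C\sup_t\mathbb E\,\mathbb W_2(\bar\mu_{N,t},\mu_t)^2\le CN^{-c}.$$

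All moments of the particles are bounded uniformly in $N$. By interpolation, the coefficients of $X^{i,N}$ and $X^i$ therefore differ by $O(N^{-c_m})$ in $L^m$, uniformly in $t$, for some $c_m>0$.

By the Burkholder-Davis-Gundy inequality, the $k$th levels of their increments differ in $L^m$ by at most $CN^{-c'_m}|t-s|^{k/2}$, for $k=1,2$. Kolmogorov's criterion for rough path distances [FH20, Chapter 3] then gives $\|\mathbb W_r(\mu^N,\bar\mu_N)\|_r=O(N^{-c'})$ in each of the stated metrics. This is negligible. ∎

Denote the two limits by $K_{\rm opt}$ and $K_{\rm part}$. They are positive unless $\sigma(X_t,\mu_t)$ vanishes almost everywhere. When they are positive, accuracy $\varepsilon$ requires

$$n=\exp\big((1+o(1))(K_{\rm opt}/\varepsilon)^{1/\beta}\big),\qquad N=\exp\big((1+o(1))(K_{\rm part}/\varepsilon)^{1/\beta}\big)$$

optimally chosen paths and interacting particles, respectively, and these numbers suffice.

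### 6.2 Rough noise

Let $H\in(1/4,1)$, and let $\mathbf B$ be the canonical geometric lift of $B$. Consider the equation

$$dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t)\,d\mathbf B_t.\tag{6.1}$$

Assume that $b$ is bounded and measurable, that $\sigma$ is smooth and bounded with bounded derivatives, and that $X_0$ has all moments. For $H=1/2$, equations of this form are studied in [CL15, CRS19].

**Theorem 6.2.** *Let $X$ be any solution of (6.1), and let $r\ge1$. In each of the spaces $E$,*

$$\lim_{n\to\infty}(\log n)^{H-\alpha}\,\mathfrak E_{n,r}(X)=\bigg\|\Big(\int_0^1\kappa(\sigma(X_t))^q\,dt\Big)^{1/q}\bigg\|_r.$$

*For every $0<\alpha<H$, the Hölder limit also holds for the canonical lift of $X$ in the metric $\rho_\alpha$.*

*Proof.* The path $\int b(X_t,\mu_t)\,dt$ has a deterministic Lipschitz bound. Regard it as an additional driver, paired with $\mathbf B$ by Young integration. For $\alpha'<H$ close to $H$, the a priori estimates for rough differential equations and for the Lyons extension [FV10, Chapters 9 and 10] give

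$$\|\mathbf X\|_{\alpha'}+\sup_{s<t}\frac{|X_{s,t}-\sigma(X_s)B_{s,t}|}{|t-s|^{\min(2\alpha',1)}}\le C(1+\|\mathbf B\|_{\alpha'})^C.$$

The right side has all moments [FV10, Chapter 15], and $\min(2\alpha',1)>H$. So Lemma 2.6(b) and Assumption 5.1 hold with $Y=\sigma(X)$. Apply Theorems 3.5 and 5.2. ∎

## A Appendix

*Proof of Lemma 2.3.* Group the Schauder coefficients of $x$ into vectors $c_j$. The vector $c_0$ consists of $x_0$ and $x_{0,1}$. For $j\ge1$, the vector $c_j$ contains the coefficients of the tent functions of height one on the intervals of $\mathbb D_{j-1}$. Each such coefficient is half the difference of two increments over $\mathbb D_j$. Thus $c_j$ has at most $2d\,2^j$ real entries, and

$$\|x\|\le C\sum_j2^{j\alpha}\|c_j\|_{\ell^\infty},\qquad\|c_j\|_{\ell^m}\le C2^{j/m-jH}v_j(x).$$

This gives $\|x\|\le CR^\vartheta\Lambda_R(x)$.

Let $2^J$ be comparable to a small constant multiple of $R$, and suppose first that $\Lambda_R(x)\le1$. Round each entry of $c_j$ towards zero to a multiple of

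$$\delta_j=2^{-JH-(j-J)\alpha-\vartheta|j-J|},$$

obtaining $\delta_jz_j$ with $z_j$ an integer vector. The error in $E$ is at most $C\sum_j2^{j\alpha}\delta_j\le C2^{-J\beta}$. Since the rounding is towards zero,

$$\|z_j\|_{\ell^1}\le\|c_j/\delta_j\|_{\ell^m}^m\le C2^j\,2^{m(-(j-J)\beta+2\vartheta|j-J|)}.$$

Put $\tau_j=2^{-2m(J-j)}$ for $j\le J$, and $\tau_j=j-J$ for $j>J$. Since $m(\beta-2\vartheta)>1$, we get $\sum_j\tau_j\|z_j\|_{\ell^1}\le C2^J$.

Now $\sum_{z\in\mathbb Z}e^{-\tau|z|}=1+2/(e^\tau-1)$. So the number of integer sequences satisfying this bound is at most

$$e^{C2^J}\prod_j\Big(1+\frac2{e^{\tau_j}-1}\Big)^{2d2^j}\le e^{C'2^J}.$$

The constant $C'$ is at most a fixed multiple of $(R2^{-J})^{m\vartheta}$. To obtain an arbitrarily small multiple of $R$ in the exponent, apply the construction instead to the paths with $\Lambda_{2^J}(x)\le1$, for which $C'$ is absolute. Then choose $J$ maximal with $C'2^J\le R/2$. The functionals $\Lambda_{2^J}$ and $\Lambda_R$ are comparable. After a fixed dilation, we have a codebook $\mathcal V$ of rate $R/2$ that approximates $\{\Lambda_R\le1\}$ within $CR^{-\beta}$.

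Let $\mathcal U_R$ consist of 0 and the sets $2^i\mathcal V$ with $|i|\le R+1$. It has rate $R$ when $R$ is large. If $\Lambda_R(x)\le2^R$, use the smallest dilation with $2^i\ge\Lambda_R(x)$. Otherwise use the codeword 0. This proves (2.1).

Since $r<m$, Markov's inequality removes the last term of (2.1) and gives (2.2). The final assertion holds because the weights in $\Lambda_R$ have bounded sum and each of them tends to zero as $R\to\infty$. ∎

*Proof of Lemma 2.4.* Use the rounding above, with $2^{-J\beta}$ a small multiple of $\varepsilon$. The bound on the rounding error did not use the size of $\Lambda_R(x)$, so the cells have diameter at most $\varepsilon$.

The nonconstant Schauder coefficients of $W$ are independent Gaussian variables. In group $j$, the ratio $s_j$ of $\delta_j$ to their standard deviation is comparable to $2^{(j-J)\beta-\vartheta|j-J|}$. For one rounded coefficient, the square roots of the probabilities sum to at most

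$$1+C\sum_{z\ge1}e^{-z^2s_j^2/4}.$$

The logarithm of this quantity is at most $C(1+J-j)$ for $j\le J$, and it decays doubly exponentially in $j-J$ for $j>J$. Summing over all coefficients gives $\log\sum_a\mathsf p(a)^{1/2}\le C2^J$. Omitting coefficients only decreases the sum. ∎

*Proof of Lemma 5.3.* We construct $\mathbf y_I$ for dyadic intervals $I$, starting from $\mathbf y_{[0,1]}=\mathbf g$. We maintain the bound $C_k|I|^{k\alpha}$ on the $k$th level of $\log\mathbf y_I$.

For the two halves $I',I''$ of $I$, put

$$\log\mathbf y_{I'}=x_{I'}+z_2+\dots+z_M,\qquad\log\mathbf y_{I''}=x_{I''}+z_2+\dots+z_M,$$

where $z_k$ is a Lie element of degree $k$. By the Baker-Campbell-Hausdorff formula, level $k$ of the equation $\mathbf y_{I'}\otimes\mathbf y_{I''}=\mathbf y_I$ reads

$$2z_k+q_k=(\log\mathbf y_I)^k.$$

Here $q_k$ is a homogeneous polynomial in the terms of lower degree. This determines the $z_k$ successively and uniquely. It also gives $|z_k|\le\frac12(C_k+C'_k)|I|^{k\alpha}$, where $C_k'$ depends only on $C_1,\dots,C_{k-1}$. Since $k\alpha<1$, choosing $C_k$ large makes this at most $C_k(|I|/2)^{k\alpha}$.

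Dyadic chaining, with a subadditive homogeneous norm, extends $\mathbf y$ to $[0,1]$ with $\|\mathbf y\|_\alpha\le C$.

On a dyadic interval where $x$ is linear, the recursion halves $\log\mathbf y_I$. So $\mathbf y$ follows a one-parameter subgroup there. Hence $\mathbf y$ is $1/M$-Hölder continuous, and $1/M>\alpha$ gives $\mathbf y\in G\Omega_\alpha$. ∎
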